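# Every completely positive idempotent splits: CP\* is the Karoubi envelope of CPM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coecke, Heunen and Kissinger embedded their category CP\*[V] into the dagger idempotent completion of Selinger's CPM[V]. We prove that this embedding is an equivalence for every dagger compact, or merely pivotal, C\*-category with direct sums and subobjects. Idempotents that are not self-adjoint split as well. For finite-dimensional Hilbert spaces this answers questions of Selinger, of Heunen–Kissinger–Selinger and of Coecke–Selby–Tull. The analytic input is that the Choi–Effros theorem holds, on arbitrary C\*-algebras, without its contractivity hypothesis. We also remove unitality from Kitaev's approximate splitting theorem.

## 1. Introduction

An idempotent $p$ *splits* if $p=ir$ with $ri=1$. It *dagger splits* if one can take $r=i^\dagger$. The Karoubi envelope $\mathrm{Split}[\mathbf C]$ has as objects the pairs $(X,p)$ with $p^2=p$. Its morphisms $(X,p)\to(Y,q)$ are the $f$ with $f=qfp$. The objects with $p=p^\dagger$ form the full subcategory $\mathrm{Split}^\dagger[\mathbf C]$. We abbreviate "completely positive" to CP.

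### Previously known results

Coecke, Heunen and Kissinger [CHK] construct a dagger compact category $\mathrm{CP}^*[\mathbf V]$ from a dagger compact category $\mathbf V$. They identify $\mathrm{CP}^*[\mathbf{FHilb}]$ with finite-dimensional C\*-algebras and CP maps. Under mild hypotheses they obtain full and faithful functors
$$\mathrm{CPM}[\mathbf V]\longrightarrow \mathrm{CP}^*[\mathbf V]\xrightarrow{\ F\ }\mathrm{Split}^\dagger[\mathrm{CPM}[\mathbf V]].$$
The question whether the last category contains further objects when $\mathbf V=\mathbf{FHilb}$ goes back to Selinger [S1, Remark 4.9]. The best results I know are these.

* Heunen, Kissinger and Selinger [HKS] construct $F$ for every $\mathbf V$ and show that it is not an equivalence for $\mathbf{Rel}$. For $\mathbf{FHilb}$ they show that it reaches all *unital* self-adjoint idempotents. They leave open whether it is an equivalence.
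* Coecke, Selby and Tull [CST] split all *trace-non-increasing* CP idempotents in finite dimension. In their Section 7 they ask whether all idempotents split. They ask this for finite-dimensional C\*-algebras, and also for arbitrary C\*-algebras and von Neumann algebras.
* Choi and Effros [CE] show that the range of a *contractive* CP idempotent $P$ is a C\*-algebra under the product $P(xy)$. Łuczak [L] weakens complete positivity but keeps contractivity. In the commutative finite-dimensional case all idempotents are classified by Flor [Fl].
* Kitaev [K] proves that an almost idempotent *unital* CP map on a matrix algebra almost splits, with error independent of the dimension.

The equivalence for $\mathbf{FHilb}$ has been stated without the unitality restriction, for example in [BC], but I know of no earlier proof.

### New results

A *pivotal C\*-category* will mean a monoidal C\*-category that is dagger pivotal [S2], has finite orthogonal direct sums, and in which projections dagger split. We do not assume a braiding, semisimplicity, a simple unit or finite-dimensional hom-spaces.

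This class contains all dagger compact C\*-categories with sums and subobjects, such as $\mathbf{FHilb}$, finite-dimensional unitary representations of a group, and Hermitian vector bundles over a compact space. It also contains all unitary fusion categories. Section 3 recalls the definitions of CP\* and CPM in a form that needs no symmetry.

**Theorem 1.** *Let $\mathbf V$ be a pivotal C\*-category. Every idempotent of $\mathrm{CP}^*[\mathbf V]$ splits, and every self-adjoint idempotent dagger splits. Both functors*
$$\mathrm{CP}^*[\mathbf V]\xrightarrow{\ F\ }\mathrm{Split}^\dagger[\mathrm{CPM}[\mathbf V]]\hookrightarrow\mathrm{Split}[\mathrm{CPM}[\mathbf V]]$$
*are equivalences, and every object of the middle category is unitarily isomorphic to some $F(B)$.*

So $\mathrm{CP}^*[\mathbf V]$ has a universal property: it is the idempotent completion of $\mathrm{CPM}[\mathbf V]$. In the dagger compact case $F$ is dagger symmetric monoidal [HKS], hence an equivalence of dagger compact categories. The example of $\mathbf{Rel}$ shows that some hypothesis on $\mathbf V$ is necessary.

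**Theorem 2.** *Let $P\neq0$ be a 2-positive idempotent on a C\*-algebra $A$, and let $\lambda=\|P\|$. Give $B=P(A)$ the inherited involution and the product $x\cdot y=P(xy)$.*

*(a) The product is associative, and $B$ is a C\*-algebra in a norm satisfying*
$$\lambda^{-1}\|x\|\le\|x\|_B\le\lambda^{1/2}\|x\|.$$

*(b) If $P$ is $k$-positive, then $M_k(B)_+=M_k(B)\cap M_k(A)_+$.*

*(c) If $A$ is unital, then so is $B$, and $P(1)$ is invertible in $B$.*

*(d) All idempotents split in the category of C\*-algebras and CP maps, and in its full subcategories of unital and of finite-dimensional algebras. They also split in the category of von Neumann algebras and normal CP maps.*

Both exponents in (a) are optimal, and 2-positivity cannot be weakened to positivity. We allow the zero algebra throughout.

**Theorem 3.** *There are absolute constants $c_0,c_1>0$ with the following property. Let $P\colon M_n\to M_n$ be CP, with $\|P\|\le\lambda$ and $\|P^2-P\|_{cb}\le\eta$, where $\lambda\ge1$ and $0<\eta\le c_0/\lambda$. Then there are a finite-dimensional C\*-algebra $B$ and CP maps $\Delta\colon B\to M_n$ and $\Upsilon\colon M_n\to B$ such that $\|\Delta\|\le2\lambda$, $\|\Upsilon\|\le3$, and*
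$$\|\Delta\Upsilon-P\|_{cb}\le c_1\lambda^2\eta,\qquad \|\Upsilon\Delta-\mathrm{id}_B\|_{cb}\le c_1\lambda\eta .$$

Theorem 3 is deduced from Kitaev's unital theorem; nothing else here depends on [K]. Section 5 lists all self-adjoint CP idempotents on $M_n$ and computes the Karoubi envelope for Hilbert spaces of arbitrary dimension.

## 2. Choi–Effros without contractivity

The classical proof of associativity uses the identity $P(P(xy)v)=P(xyv)$ on the range. This fails without contractivity. For example, take $P(x)=\mathrm{tr}(\rho x)\rho$ with $\rho=\mathrm{diag}(3/5,4/5)$, and $x=y=v=\rho$.

We instead normalise by $P(1)$, a standard device also found in [CE]. We then show that the product $P(xy)$ differs from the normalised product by the insertion of one positive invertible element.

### Proof of Theorem 2

**Step 1: the unital case.** This is the classical argument, included for completeness. Let $Q$ be a unital 2-positive idempotent on a unital C\*-algebra $N$. Put $C=Q(N)$ and $s\circ t=Q(st)$.

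By the Schwarz inequality, the sesquilinear map
$$D(n,n')=Q\big(Q(n^*n')-Q(n)^*Q(n')\big)$$
satisfies $D(n,n)\ge0$. Also $D(s,s)=0$ for $s\in C$. Composing with states and applying Cauchy–Schwarz gives $D(s,n)=D(n,s)=0$. Hence
$$Q(sn)=s\circ Q(n),\qquad Q(ns)=Q(n)\circ s\qquad(s\in C,\ n\in N).\tag{1}$$
So $\circ$ is associative. Since $s^*s\le Q(s^*s)\le\|s\|^2$, the algebra $C$ is a unital C\*-algebra in the norm of $N$.

By (1), $Q$ restricts to a \*-homomorphism from the C\*-subalgebra generated by $C$ onto $(C,\circ)$. So an element of $M_k(C)$ that is positive in $M_k(N)$ is positive in $M_k(C)$. The converse holds if $Q$ is $k$-positive, because $Y^*\circ Y=Q_k(Y^*Y)$.

**Step 2: $A$ is a von Neumann algebra on $H$.** Let $a=P(1)$, so $\|a\|=\lambda$. Let $e$ be the support projection of $a$, put $N=eAe$, and define
$$J\colon N\to A,\qquad J(n)=a^{1/2}na^{1/2}.$$
The range of $a^{1/2}$ is dense in $eH$. Therefore $J$ is injective, and it preserves and reflects positivity at every matrix level.

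If $0\le x\le1$, then $0\le P(x)\le a$, so $P(x)\in J(N)$ by Douglas' factorisation lemma. Thus $P=J\Phi$ for a unique linear map $\Phi\colon A\to N$. We have $\Phi(1)=e$, and $\Phi$ is $k$-positive whenever $P$ is.

From $P^2=P$ and injectivity of $J$ we get $\Phi J\Phi=\Phi$. So $Q=\Phi J$ is a 2-positive idempotent on $N$ with range $C=\Phi(A)$. It is unital, because
$$Q(e)=\Phi(a)=\Phi J\Phi(1)=e.$$
Step 1 applies to $Q$. The maps $J\colon C\to B$ and $\Phi\colon B\to C$ are mutually inverse.

Put $w=Q(a)=\Phi(a^2)\in C$. The Schwarz inequality gives $w\ge\Phi(a)^2=e$, so $w$ is positive and invertible in $C$. For $x=Js$ and $y=Jt$ with $s,t\in C$ we have $xy=J(sat)$. By (1),
$$\Phi(x\cdot y)=\Phi(xy)=Q(sat)=s\circ w\circ t .$$
Taking the square root in $C$, define
$$\Theta\colon B\to C,\qquad \Theta(x)=w^{1/2}\circ\Phi(x)\circ w^{1/2}.$$
This is a \*-preserving linear bijection with $\Theta(x\cdot y)=\Theta(x)\circ\Theta(y)$. Hence $B$ is a unital C\*-algebra with norm $\|x\|_B=\|\Theta(x)\|$.

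Part (b) follows from Step 1, the order properties of $J$, and invertibility of $w^{1/2}$. Part (c) follows from $\Theta(a)=w$.

For the lower bound in (a), $w\ge e$ gives
$$\|x\|=\|J\Phi(x)\|\le\lambda\|\Phi(x)\|\le\lambda\|\Theta(x)\|.$$
For the upper bound, first let $x=Js\ge0$, and write $s=v\circ v$ with $v=v^*\in C$. Then $v^2\le Q(v^2)=s$, so
$$\|x\|_B=\|v\circ w\circ v\|=\|Q(vav)\|\le\|vav\|=\|a^{1/2}v^2a^{1/2}\|\le\|x\|.$$
For general $x\in B$ this gives
$$\|x\|_B^2=\|P(x^*x)\|_B\le\|P(x^*x)\|\le\lambda\|x\|^2.$$

**Step 3: arbitrary $A$.** The map $P^{**}$ on $A^{**}$ is an idempotent of norm $\lambda$, and it is $k$-positive whenever $P$ is. By Step 2, its range $\widetilde B$ is a C\*-algebra under $P^{**}(xy)$, in an equivalent norm.

The subspace $B=P(A)$ is norm closed. It is also closed under the involution and under this product. So it is a C\*-subalgebra of $\widetilde B$, and it inherits (a) and (b). If $A$ is unital, then $B$ contains the positive invertible element $P(1)$ of $\widetilde B$. It therefore contains the inverse of that element and the unit. This proves (c).

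**Step 4: splitting.** If $P$ is CP, then by (b) the maps $P\colon A\to B$ and $B\hookrightarrow A$ are CP, and they split $P$.

Suppose that $A$ is a von Neumann algebra and $P$ is normal. If $x_\nu\uparrow x$, then $J(\sup\Phi(x_\nu))=\sup P(x_\nu)=J\Phi(x)$. So $\Phi$ is normal, and hence so is $Q$. Then $C$ is weak\* closed in $N$, and it is a W\*-algebra by Sakai's theorem. The normal CP maps $\Phi\colon A\to C$ and $J\colon C\to A$ split $P$. ∎

### Sharpness

1. On $\mathbb C^2$ let $P(x_1,x_2)=(x_1,\lambda x_1)$, with $\lambda\ge1$. The unit of $B$ is $(1,\lambda)$, so the lower bound in (a) is attained.

2. Let $g_1=\mathrm{diag}(1,t)$ and $g_2=\mathrm{diag}(t,1)$, with $0<t\le1$. On $M_2\oplus M_2$ put
$$T(s)=(g_1sg_1,\,g_2sg_2),\qquad P(x_1,x_2)=\tfrac12T(g_1^{-1}x_1g_1^{-1}+g_2^{-1}x_2g_2^{-1}).$$
This is a CP idempotent of norm $\lambda=(1+t^{-2})/2$, and $T(s)\cdot T(s')=\lambda t^2\,T(ss')$. For $x=T(e_{12})$ we get $\|x\|_B/\|x\|=\lambda t\ge\sqrt{\lambda/2}$.

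3. The map $x\mapsto(x+x^{\mathsf T})/2$ is a positive idempotent on $M_2$. Its range is three-dimensional, and the positive cone of the range has infinitely many extreme rays. So the range is not order isomorphic to $\mathbb C^3$, the only three-dimensional C\*-algebra.

## 3. The CP\* construction in a pivotal C\*-category

This section puts standard material [CHK, HV, JP, V] into the form we need. We suppress associators and unitors.

The chosen duals are $\mathrm{ev}\colon X^\vee\otimes X\to I$ and $\mathrm{coev}\colon I\to X\otimes X^\vee$. Their daggers exhibit $X$ as a dual of $X^\vee$. We use dagger pivotality through two facts.

* **(P1)** The left and right transposes of a morphism agree, and transposition commutes with $\dagger$. In particular, partial traces are cyclic.
* **(P2)** The canonical isomorphisms $(X\otimes Y)^\vee\cong Y^\vee\otimes X^\vee$ and $X^{\vee\vee}\cong X$ are unitary.

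In a C\*-category, if $g$ has a left inverse $l$, then $g^\dagger g$ is invertible, since $1\le\|l\|^2g^\dagger g$.

### Generalised elements

For an algebra $(A,m,u)$ in $\mathbf V$, put $A(K,L)=\mathbf V(K,L\otimes A)$ and $A(K)=A(K,K)$. The assignment
$$x\longmapsto\hat x=(1_L\otimes m)(x\otimes1_A)$$
is a bijection onto the right $A$-module maps $K\otimes A\to L\otimes A$, with inverse given by $x=\hat x(1_K\otimes u)$. Composition of module maps corresponds to the product $y\cdot x=\hat yx$, whose identities are the $1_K\otimes u$.

A morphism $f\colon A\to B$ acts on generalised elements by $f[x]=(1_L\otimes f)x$. We write $\xi$ for $1_A$ regarded as an element of $A(A,I)$. Thus $\hat\xi=m$.

The algebra is *dagger Frobenius* if $m^\dagger m=(1\otimes m)(m^\dagger\otimes1)$, that is, if $m^\dagger$ is a right module map. The other Frobenius identity is the dagger of this one. In this case every $\hat x^\dagger$ is a module map, so $\hat x^\dagger=\widehat{x^*}$, where
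$$x^*=(x^\dagger\otimes1_A)(1_L\otimes\kappa^\dagger),\qquad \kappa=u^\dagger m.\tag{2}$$
Hence $A(K)$ is a unital C\*-subalgebra of $\mathrm{End}(K\otimes A)$. The space $A(K,L)$ is a corner of $A(K\oplus L)$, and $M_n(A(K))=A(K^{\oplus n})$. For $x\in A(K,L)$ and $y\in A(K',L)$ we have
$$u^\dagger[y^*\cdot x]=(1\otimes u^\dagger)\hat y^\dagger x=y^\dagger x.\tag{3}$$

### Complete positivity

For a morphism $f\colon A\to B$ between dagger Frobenius algebras, put
$$\mathrm{Ch}(f)=(1_A\otimes m_B)(1_A\otimes f\otimes1_B)(m_A^\dagger\otimes1_B)\in\mathrm{End}(A\otimes B).$$
Call $f$ *CP* if $\mathrm{Ch}(f)\ge0$.

**Lemma 4.** *The morphism $f$ is CP if and only if $f[-]\colon A(K)\to B(K)$ is positive for all $K$. These maps are then completely positive, and $f[x^*]=f[x]^*$ on every $A(K,L)$.*

*Proof.* We have $x^*\cdot x=(x^\dagger\otimes1_A)(1_L\otimes m_A^\dagger)x$. Therefore
$$\widehat{f[x^*\cdot x]}=(x^\dagger\otimes1_B)(1_L\otimes\mathrm{Ch}(f))(x\otimes1_B).$$
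This gives one implication, and taking $x=\xi$ gives the other. The last assertions follow by using $K^{\oplus n}$ and $K\oplus L$. ∎

### Normalisable algebras

The *matrix algebra* $\mathbb M(X)=X\otimes X^\vee$ is dagger Frobenius, with multiplication $1\otimes\mathrm{ev}\otimes1$ and unit $\mathrm{coev}$. For any algebra $A$, define its regular representation and its trace by
$$S=(m\otimes1_{A^\vee})(1_A\otimes\mathrm{coev})\colon A\to\mathbb M(A),\qquad \tau=\mathrm{coev}^\dagger S\colon A\to I.$$
We have $(1_A\otimes\mathrm{ev})(S\otimes1_A)=m$. By associativity, $S$ is an algebra homomorphism. By the unit law, it has a left inverse.

Following [CHK], an endomorphism $z$ is *central* if $zm=m(z\otimes1)=m(1\otimes z)$. A dagger Frobenius algebra is *normalisable* if $\tau z^2=u^\dagger$ for some central, positive, invertible $z$.

A form $\beta\colon A\otimes A\to I$ is *symmetric* if
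$$(\beta\otimes1)(1\otimes\mathrm{coev})=(1\otimes\beta)(\mathrm{ev}^\dagger\otimes1).$$
By (P1), every pullback $\beta(f\otimes f)$ of a symmetric form is symmetric.

In a dagger Frobenius algebra, $\kappa$ and $\kappa^\dagger$ satisfy the snake equations. So $\varphi=(\kappa\otimes1)(1\otimes\mathrm{coev})\colon A\to A^\vee$ has inverse $(\mathrm{ev}\otimes1)(1\otimes\kappa^\dagger)$, and $\mathrm{coev}=(1\otimes\varphi)\kappa^\dagger$. Thus $\kappa$ is symmetric exactly when $\varphi$ is unitary. By (P2), this holds for matrix algebras.

**Lemma 5.** *A dagger Frobenius algebra $A$ is normalisable if and only if $\kappa$ is symmetric. In that case $j_A=S(mm^\dagger)^{-1/2}\colon A\to\mathbb M(A)$ is a CP isometry.*

*Proof.* If $z$ is a normaliser, then
$$\kappa=\tau z^2m=\tau m(z\otimes z)=\kappa_{\mathbb M(A)}(Sz\otimes Sz),$$
which is symmetric.

Conversely, let $\varphi$ be unitary. Then $S=(1\otimes\varphi)m^\dagger$, so $S^\dagger S=mm^\dagger$ and $\tau=u^\dagger mm^\dagger$. The map $mm^\dagger$ is invertible because $m^\dagger$ has a left inverse. It is central by the Frobenius law. Central maps form a closed algebra, so $z=(mm^\dagger)^{-1/2}$ is central. Hence $z$ is a normaliser and $Sz$ is an isometry.

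Finally, $\widehat{S[x]}=\hat x\otimes1$ and $\widehat{z[x]}=(1\otimes z)\hat x=\hat x(1\otimes z)$. So $S$ and $z$ are CP by Lemma 4. ∎

**Lemma 6.** *If $f\colon A\to B$ is CP and $A,B$ are normalisable, then $f^\dagger$ is CP.*

*Proof.* Use the unitaries $\varphi$ to identify $A$ and $B$ with their duals. The transpose of $m$ is then $m^\dagger$, and conversely. The identity $f[\xi^*]=f[\xi]^*$ reads $(1\otimes f)\kappa_A^\dagger=(f^\dagger\otimes1)\kappa_B^\dagger$, so the transpose of $f$ is $f^\dagger$. Consequently $\mathrm{Ch}(f^\dagger)$ is the transpose of $\mathrm{Ch}(f)$. Transposition preserves positivity by (P1) and (P2). ∎

The dagger category $\mathrm{CP}^*[\mathbf V]$ consists of the normalisable dagger Frobenius algebras and their CP morphisms. The category $\mathrm{CPM}[\mathbf V]$ has the objects of $\mathbf V$, and its morphisms $X\to Y$ are the CP morphisms $\mathbb M(X)\to\mathbb M(Y)$. Put
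$$F(A)=(A,\,j_Aj_A^\dagger),\qquad F(f)=j_Bfj_A^\dagger .$$
This dagger functor is full and faithful: its inverse on hom-sets is $g\mapsto j_B^\dagger gj_A$.

**Agreement with [CHK].** Let $\mathbf V$ be dagger compact. After identifying algebras with their duals, the CP\*-condition of [CHK] says that $m_B^\dagger fm_A$ has Kraus form. Bending two wires turns this into $\mathrm{Ch}(f)=h^\dagger h$, the form used in [HV].

Our CPM agrees with Selinger's by [CHK, Theorem 4.4], after exchanging $X$ and $X^\vee$. That theorem assumes positive-dimensionality, which holds here. Indeed, let $d=\mathrm{coev}^\dagger\mathrm{coev}$. Since $\mathrm{coev}\otimes1_X$ has a left inverse, $d\otimes1_X\ge\delta$ for some $\delta>0$. Then $z=\max(d,\delta)^{-1/2}$ satisfies $z^2d\otimes1_X=1_X$, as required.

Under these identifications, $F$ is the functor of [CHK, Proposition 8.3].

## 4. Proof of Theorem 1

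Call an algebra $(B,m,u)$ a *\*-algebra object* if it has conjugate-linear involutions $B(K,L)\to B(L,K)$ satisfying
$$(y\cdot x)^*=x^*\cdot y^*,\qquad(1_Z\otimes x)^*=1_Z\otimes x^*,\qquad(g\otimes u)^*=g^\dagger\otimes u.\tag{4}$$
Dagger Frobenius algebras are examples, with the involution (2). The next lemma is a GNS construction, in the spirit of [V] and of the treatment of connected algebras in [JP].

**Lemma 7.** *Let $B$ be a \*-algebra object and let $\sigma\colon B\to I$. Suppose that $G=\sigma[\xi^*\cdot\xi]\in\mathrm{End}(B)$ is positive and invertible, and put $h=G^{1/2}$. Then*
$$m'=hm(h^{-1}\otimes h^{-1}),\qquad u'=hu$$
*is a dagger Frobenius algebra $B'$. The maps $h[-]\colon B(K)\to B'(K)$ are \*-isomorphisms, and $u'^\dagger=\sigma h^{-1}$.*

*Proof.* Every $x\in B(K,L)$ factors as $x=(1_L\otimes\xi)\cdot(x\otimes u)$. For $y\in B(K',L)$, (4) therefore gives
$$y^*\cdot x=(y^\dagger\otimes1_B)\big(1_L\otimes(\xi^*\cdot\xi)\big)x.$$
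Applying $\sigma$, we obtain
$$\sigma[y^*\cdot x]=y^\dagger(1_L\otimes G)x.\tag{5}$$

Let $v\in B(L,L')$. Apply (5) to both sides of $y^*\cdot(v\cdot x)=(v^*\cdot y)^*\cdot x$, taking $x=1_{L\otimes B}$ and $y=1_{L'\otimes B}$. This gives
$$(1\otimes G)\,\hat v=(\widehat{v^*})^\dagger\,(1\otimes G).$$
The $B'$-module map associated with $h[v]$ is $(1\otimes h)\hat v(1\otimes h^{-1})$. By the last display, its dagger is the $B'$-module map associated with $h[v^*]$. In particular $m'^\dagger$ is a module map. So $B'$ is dagger Frobenius and $h[-]$ preserves the involution.

Finally, (5) with $y=u$ and $x=\xi$ gives $\sigma=u^\dagger G=u'^\dagger h$. ∎

Now let $(A,m,u)$ be an object of $\mathrm{CP}^*[\mathbf V]$, and let $p\colon A\to A$ be a CP idempotent. Write $P=p[-]$.

**Step 1: the image is an associative algebra.** In the C\*-algebra $\mathrm{End}(A)$, the idempotent $p$ has a range projection $q$, with $pq=q$ and $qp=p$. Write $q=ii^\dagger$ for an isometry $i\colon B\to A$, and put $r=i^\dagger p$. Then $ri=1$ and $ir=p$. If $p=p^\dagger$, then $r=i^\dagger$. Define
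$$m_B=r\,m\,(i\otimes i).$$

The map $i[-]$ identifies $B(K,L)=\mathbf V(K,L\otimes B)$ with the range of $P$ on $A(K,L)$. The product induced by $m_B$ satisfies
$$i[y\cdot x]=P\big(i[y]\cdot i[x]\big).$$
Give $B(K,L)$ the involution inherited from $A$. By Lemma 4 and Theorem 2:

$(\ast)$ Each $B(K)$ is a unital C\*-algebra. The maps $i[-]\colon B(K)\to A(K)$ and $r[-]\colon A(K)\to B(K)$ are positive. The element $a_K=1_K\otimes ru$ is invertible in $B(K)$.

Any finitely many spaces $B(K,L)$ are corners of a single $B(K_1\oplus\dots\oplus K_n)$. So the product is associative on all composable triples. Apply this to
$$1_B\in B(B,I),\qquad 1_{B^{\otimes2}}\in B(B^{\otimes2},B),\qquad 1_{B^{\otimes3}}\in B(B^{\otimes3},B^{\otimes2}).$$
The result is $m_B(m_B\otimes1)=m_B(1\otimes m_B)$.

**Step 2: the image is a \*-algebra object.** Let $u_B\colon I\to B$ be the unit of the C\*-algebra $B(I)$. The map $x\mapsto1_K\otimes x$ is a homomorphism $B(I)\to B(K)$ sending $a_I$ to $a_K$. Hence $(1_K\otimes u_B)\cdot a_K=a_K$. Since $a_K$ is invertible, $1_K\otimes u_B$ is the unit of $B(K)$.

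Taking $K=B\oplus I$ and multiplying $\xi$ by this unit on either side gives
$$m_B(u_B\otimes1)=1_B=m_B(1\otimes u_B).$$

The first two identities in (4) are inherited from $A$. So is the identity $((g\otimes1)x)^*=x^*g^\dagger$. Applied to the self-adjoint element $x=1_K\otimes u_B$, it gives the third identity in (4).

**Step 3: $p$ splits.** We apply Lemma 7 twice.

First take $\sigma=u^\dagger i$. Let $x=i[\xi]\in A(B,I)$. As a morphism, $x$ is $i$, and $P(x)=x$. The Schwarz inequality for the CP map $P$ on $A(B\oplus I)$ gives $x^*\cdot x\le\lambda P(x^*\cdot x)$ for some $\lambda>0$. The map $y\mapsto u^\dagger[y]=(1\otimes u^\dagger)\hat y(1\otimes u)$ is positive. Using (3), we find
$$G=u^\dagger[P(x^*\cdot x)]\ \ge\ \lambda^{-1}u^\dagger[x^*\cdot x]=\lambda^{-1}i^\dagger i=\lambda^{-1}1_B.$$
Lemma 7 gives a dagger Frobenius algebra $B_1$ and an isomorphism $h_1\colon B\to B_1$.

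Next apply the lemma to $B_1$, with $\sigma$ its trace $\tau_1$. The module map associated with $\xi^*\cdot\xi$ is $m_1^\dagger m_1$. Hence
$$G=(1\otimes\mathrm{coev}^\dagger)(m_1^\dagger m_1\otimes1)(1\otimes\mathrm{coev})=S_1^\dagger S_1,$$
where $S_1$ is the regular representation of $B_1$. This is positive and invertible, because $S_1$ has a left inverse. We obtain a dagger Frobenius algebra $B_2$ and an isomorphism $h_2\colon B_1\to B_2$, with $u_2^\dagger=\tau_1h_2^{-1}$.

By cyclicity of the partial trace, the trace of $B_2$ is also $\tau_1h_2^{-1}$. So $B_2$ is normalisable, with $z=1$.

The maps $h_2h_1r\colon A\to B_2$ and $ih_1^{-1}h_2^{-1}\colon B_2\to A$ are CP, by $(\ast)$ and Lemmas 4 and 7. They split $p$ in $\mathrm{CP}^*[\mathbf V]$.

**Step 4: a self-adjoint $p$ dagger splits.** Now $r=i^\dagger$. For $x\in B(K,L)$ we have
$$\hat x=(1_L\otimes i^\dagger)\,\widehat{i[x]}\,(1_K\otimes i).$$
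Taking daggers gives $\hat x^\dagger=\widehat{x^*}$. Thus $(B,m_B,u_B)$ is itself dagger Frobenius, and its involution (2) is the inherited one.

Apply (3) in $B$ and in $A$:
$$u_B^\dagger[y^*\cdot x]=y^\dagger x=i[y]^\dagger\, i[x]=u^\dagger\big[i[y^*]\cdot i[x]\big].$$
Choose $y^*=\xi$ and $x=1_{B\otimes B}\in B(B\otimes B,B)$. This gives $\kappa_B=\kappa_A(i\otimes i)$. So $\kappa_B$ is symmetric, and $B$ is normalisable by Lemma 5. By $(\ast)$, the maps $i$ and $i^\dagger$ are CP. They dagger split $p$.

**Step 5: the equivalences.** Let $(X,p)$ be an object of $\mathrm{Split}[\mathrm{CPM}[\mathbf V]]$. Split $p=ir$ through an object $B$ of $\mathrm{CP}^*[\mathbf V]$. Then
$$j_Br\colon(X,p)\to F(B),\qquad ij_B^\dagger\colon F(B)\to(X,p)$$
are mutually inverse. If $p=p^\dagger$, we may take $r=i^\dagger$, and then they are unitary. Both functors in Theorem 1 are full and faithful, so both are equivalences. ∎

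## 5. Two consequences for Hilbert spaces

The first lists the objects of $\mathrm{Split}^\dagger[\mathrm{CPM}[\mathbf{FHilb}]]$. Here $\mathrm{tr}_2$ is the partial trace over the second factor, and $x_{\alpha\alpha}$ is a diagonal block.

**Corollary 8.** *The CP idempotents on $M_d$ that are self-adjoint for the Hilbert–Schmidt inner product are exactly the maps*
$$P(x)=0\oplus\bigoplus_\alpha\mathrm{tr}_2\big((1\otimes\rho_\alpha)x_{\alpha\alpha}\big)\otimes\rho_\alpha ,$$
*where $\mathbb C^d\cong H_0\oplus\bigoplus_\alpha\mathbb C^{k_\alpha}\otimes\mathbb C^{l_\alpha}$ unitarily, and each $\rho_\alpha$ is positive definite with $\mathrm{tr}\rho_\alpha^2=1$.*

*Proof.* The displayed map is CP, and it is the orthogonal projection onto $\bigoplus M_{k_\alpha}\otimes\rho_\alpha$.

Conversely, let $P\ne0$ be a self-adjoint CP idempotent, and use the notation of Section 2, Step 2. Since $JQ=PJ$ and $P(a)=a$, for $n\in N$ we have
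$$\mathrm{tr}(a^2Q(n))=\mathrm{tr}(a\,PJ(n))=\mathrm{tr}(a\,J(n))=\mathrm{tr}(a^2n).\tag{6}$$
For $s\in C$, the positive element $Q(s^*s)-s^*s$ is therefore killed by a faithful functional on $N$, so it vanishes. By polarisation, $C$ is a unital \*-subalgebra of $N$. By (1), $Q$ is a conditional expectation onto it.

Write $C=\bigoplus M_{k_\alpha}\otimes1$. A conditional expectation onto this algebra has the form
$$Q(n)=\bigoplus_\alpha\mathrm{tr}_2\big((1\otimes\sigma_\alpha)n_{\alpha\alpha}\big)\otimes1$$
for density matrices $\sigma_\alpha$. Substituting in (6) gives $a^2=\bigoplus b_\alpha\otimes\sigma_\alpha$, where $b_\alpha=\mathrm{tr}_2((a^2)_{\alpha\alpha})$. All factors are positive definite, because $a$ is invertible in $N$. So the range of $P$ is
$$a^{1/2}Ca^{1/2}=\bigoplus M_{k_\alpha}\otimes\sigma_\alpha^{1/2}.$$
Take $\rho_\alpha=\sigma_\alpha^{1/2}$. ∎

For $P\neq 0$ we have $\|P\|=\max_\alpha\|\rho_\alpha\|\,\mathrm{tr}\rho_\alpha$. This equals $1$ exactly when every $\rho_\alpha$ is scalar. So the contractive self-adjoint idempotents form finitely many unitary conjugacy classes in each dimension, whereas the general ones have continuous moduli.

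**Corollary 9.** *The Karoubi envelope of the category of algebras $B(H)$ and normal CP maps is equivalent to the category of von Neumann algebras $\bigoplus_\alpha B(H_\alpha)$ and normal CP maps.*

*Proof.* Each $\bigoplus B(H_\alpha)$ is the range of a block-diagonal compression. It remains to split every normal CP idempotent on $B(H)$ through such an algebra.

By Section 2, a nonzero one is isomorphic in the Karoubi envelope to a normal unital CP idempotent $Q$ on $B(eH)$. Let $f$ be the support projection of $Q$. Thus $Q(n)=Q(fnf)$, and $Q$ is faithful on $B(fH)$. Then $Q'(n)=fQ(n)f$ is a faithful normal unital CP idempotent on $B(fH)$, isomorphic to $Q$.

For $s$ in the range of $Q'$, the element $Q'(s^*s)-s^*s$ is positive and is killed by $Q'$, so it vanishes. Hence $Q'$ is a normal conditional expectation onto a von Neumann subalgebra. By Tomiyama's theorem [T], the range of a normal conditional expectation on a type I factor is a direct sum of type I factors. ∎

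## 6. Proof of Theorem 3

We use the following result.

**Theorem (Kitaev [K, Theorem 12.3]).** *Let $T\colon M_n\to M_n$ be unital and CP, with $\|T^2-T\|_{cb}\le\delta$ and $\delta$ below an absolute constant. Then there are a finite-dimensional C\*-algebra $B$ and unital CP maps $\Delta_0\colon B\to M_n$ and $\Upsilon_0\colon M_n\to B$ such that $\|\Delta_0\Upsilon_0-T\|_{cb}$ and $\|\Upsilon_0\Delta_0-\mathrm{id}_B\|_{cb}$ are $O(\delta)$, with absolute constants.*

All norms of maps below are cb norms. For a CP map this is the norm of the image of $1$. Put $\varepsilon=\lambda\eta\le c_0\le1$. Write $X\approx Y$ if $\|X-Y\|=O(\varepsilon)$ with an absolute constant.

**Reduction to a contraction.** Put
$$a=P(1),\qquad b=a+\eta1,\qquad J(x)=b^{1/2}xb^{1/2},\qquad\Phi=J^{-1}P,\qquad Q=\Phi J.$$
These maps are CP, with $\|J\|\le2\lambda$ and $\|\Phi\|\le1$. Moreover,
$$P(b)=P^2(1)+\eta a\le a+\eta1+\eta a\le(1+\eta)b,$$
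so $\|Q\|\le1+\eta$.

The norm of $J^{-1}$ can be as large as $\eta^{-1}$, but it does not enter the identity
$$Q^3-Q^2=\Phi(P^2-P)J.$$
This identity gives $Q^3\approx Q^2$. So $R=(1+\eta)^{-2}Q^2$ is a CP contraction with
$$R\approx Q^2,\qquad R^2\approx R,\qquad QR\approx R.$$
Also $JQ^2\Phi=P^3$ and $\|P^3-P\|\le(1+\lambda)\eta$. Hence
$$\|JR\Phi-P\|=O(\lambda\varepsilon).\tag{7}$$

**Reduction to a unital map.** Let $\nu=\|R(1)\|$. Since $R^2\approx R$, we have $\nu\le\nu^2+O(\varepsilon)$. If $\nu\le1/2$, then $\nu=O(\varepsilon)$. In that case (7) gives $\|P\|=O(\lambda\varepsilon)$, and $B=0$ works.

Otherwise choose a state $\omega$ with $\omega(R(1))=\nu$, and put
$$U(y)=y+\nu^{-1}\omega(y)\,(1-R(1)),\qquad T=UR.$$
Then $U$ is CP with $\|U\|\le3$, and $T$ is unital and CP. Since $\|R(1)-R^2(1)\|=O(\varepsilon)$, we have $RU\approx R$. It follows that $RT\approx R$ and $T^2\approx T$.

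**The factorisation.** If $c_0$ is small enough, Kitaev's theorem applies to $T$. Define
$$\Delta=JR\Delta_0,\qquad\Upsilon=\Upsilon_0U\Phi.$$
These maps are CP, with $\|\Delta\|\le2\lambda$ and $\|\Upsilon\|\le3$. We have
$$\Upsilon\Delta=\Upsilon_0UQR\Delta_0\approx\Upsilon_0T\Delta_0\approx(\Upsilon_0\Delta_0)^2\approx\mathrm{id}_B.$$
Finally, $R\Delta_0\Upsilon_0U\approx RTU\approx R$. Together with (7), this gives $\|\Delta\Upsilon-P\|=O(\lambda\varepsilon)$. ∎

One cannot require $\Upsilon\Delta=\mathrm{id}_B$ exactly. That would put an exact CP idempotent within $O(\lambda^2\eta)$ of $P$. If $P$ is unital, that idempotent is almost unital, and the normalisation of Section 2 makes it unital at a cost of $O(\eta)$. Li, Lin and Ragone [LLR] show that no such dimension-independent approximation exists.
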